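\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hyp}{\mathbb{H}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\diam}{diam}
\newcommand{\sv}[1]{\|#1\|}
\newcommand{\ifsv}[1]{\bigl\bracevert\!#1\!\bigr\bracevert}
\newcommand{\linfz}[1]{L^\infty(#1,\Z)}

\title[Integral foliated simplicial volume via ideal tessellations]
      {Integral foliated simplicial volume\\
       of hyperbolic $3$-manifolds\\ via ideal tessellations}
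\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  L\"oh and Pagliantini showed that the integral foliated simplicial
  volume of an oriented closed hyperbolic $3$-manifold equals its
  simplicial volume. We give a direct and elementary proof. Efficient
  parametrised cycles are obtained by moving the vertices of one fixed
  triangulation towards the cusps of a randomly placed tessellation
  of~$\Hyp^3$ by regular ideal tetrahedra. The argument needs neither
  measure equivalence nor Dehn filling.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The simplicial volume~$\sv M$ of an oriented closed connected manifold
is the infimum of the $\ell^1$-norms of its real fundamental
cycles~\cite{Gromov}. Replacing real coefficients by integer-valued
functions on probability spaces with a $\pi_1(M)$-action leads to the
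integral foliated simplicial volume~$\ifsv M$, proposed by
Gromov~\cite[p.~305f]{Gromov3} and developed by Schmidt~\cite{Schmidt}.
One always has~$\sv M \leq \ifsv M$.

In this article, we give a short proof of the following result of L\"oh
and Pagliantini~\cite[Theorem~1.1]{LP}, where $v_3$ is the volume of a
regular ideal tetrahedron in~$\Hyp^3$:

\begin{thm}[hyperbolic $3$-manifolds]\label{thm:main}
  If $M$ is an oriented closed connected hyperbolic $3$-manifold, then
  \[ \ifsv M = \sv M = \frac{\vol(M)}{v_3}. \]
\end{thm}

The original proof has two main components. The first is a
proportionality principle for~$\ifsv{\,\cdot\,}$, derived from the work
of Bader, Furman, and Sauer on measure equivalence and
$\ell^1$-homology~\cite{BFS} and from Moore's ergodicity theorem. The
second is a sequence of closed manifolds with almost optimal stable
integral simplicial volume. It is built, following Francaviglia,
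Frigerio, and Martelli~\cite{FFM}, from Dehn fillings, special spines,
and residual finiteness. The later results on stable integral simplicial
volume and on cusped manifolds~\cite{FLPS,FLMQ} take
Theorem~\ref{thm:main} as an input, and we are not aware of another proof.

We use neither component. Instead, we write down cycles on~$M$ itself,
over a single parameter space:

\begin{thm}[tessellations as parameters]\label{thm:param}
  Let $G := \Isom(\Hyp^3)$, let $\Lambda < G$ be generated by the
  reflections in the faces of a regular ideal tetrahedron, and let
  $M$ be as above. Then
  \[ \ifsv M^{G/\Lambda} \leq \frac{\vol(M)}{v_3}. \]
\end{thm}

The opposite estimates are standard (Proposition~\ref{prop:lower}), so
this implies Theorem~\ref{thm:main}. In particular, the equality
$\sv M = \vol(M)/v_3$ of Gromov and Thurston is obtained along the way.

A point of~$G/\Lambda$ determines a tessellation of~$\Hyp^3$ by regular
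ideal tetrahedra, and we proceed in three steps. First, we label each
vertex of a fine triangulation by a cusp of the tessellation. By a
version of Sperner's lemma, everything then cancels or degenerates,
except for one simplex per ideal tetrahedron. Second, we move each
vertex far towards its label and round it to a $\pi_1(M)$-orbit. Rays to
the same cusp converge, so with high probability equally labelled
vertices land on the same point, and the cancellation persists. Third,
we count: on average, a fundamental domain contains the centres of
$\vol(M)/v_3$ tetrahedra. Since we only move vertices, we have a
fundamental cycle at every stage, and no boundary needs to be filled.

Several ingredients have precedents. Averaging large regular simplices
over~$G$ is Thurston's smearing~\cite[Chapter~6]{Thurston}, and rounding
vertices to an orbit is its usual
discretisation~\cite[Section~C.4]{BP}\cite{LS}. Quotients by
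\emph{uniform} lattices serve as parameter spaces in~\cite{LP}. Regular
ideal triangulations of cusped manifolds are the source of the efficient
cycles in~\cite{FFM,LP,FGM}, and the group~$\Lambda$ appears in the
classification of efficient cycles~\cite{Jungreis,Kuessner}. Making most
simplices degenerate by measurable choices is in the spirit of the
vanishing theorem for amenable groups in~\cite{FLPS}. Our contribution
is the labelling and rounding argument, which turns the non-uniform
lattice~$\Lambda$ directly into integral cycles on a closed manifold.

\subsection*{Organisation of this article}
Section~\ref{sec:ifsv} contains the definitions and explains how to move
the vertices of parametrised cycles. Labelling and rounding are carried
out in Section~\ref{sec:tess}, and both theorems are proved in
Section~\ref{sec:proof}. Section~\ref{sec:uniform} is a supplement: it
recovers the particular parameter space of~\cite[Theorem~7.1]{LP}.

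%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Integral foliated simplicial volume}\label{sec:ifsv}

\begin{setup}
  Throughout, $M = \Gamma \backslash \Hyp^3$ is an oriented closed
  connected hyperbolic $3$-manifold. Fix~$o \in \Hyp^3$. Let $D \ni o$
  be the Dirichlet polyhedron of~$\Gamma$ at~$o$, with a part of its
  boundary removed so that $D$ is a Borel set whose $\Gamma$-translates
  partition~$\Hyp^3$. The \emph{rounding map}
  $\varrho \colon \Hyp^3 \longrightarrow \Gamma o$ sends $\gamma D$
  to~$\gamma o$; it is $\Gamma$-equivariant.
\end{setup}

\subsection{Parametrised cycles}

A \emph{standard $\Gamma$-space} is a standard Borel probability
space~$(X,\mu)$ with a measure preserving $\Gamma$-action. We view the
elements of
\[ A_* := \linfz X \otimes_\Z C_*(\Hyp^3,\Z) \]
as measurable maps~$a \colon X \longrightarrow C_*(\Hyp^3,\Z)$ with
finite image, up to null sets. The group~$\Gamma$ acts by
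$(\gamma a)(x) := \gamma \cdot a(\gamma^{-1}x)$, and the complex of
coinvariants is~$\linfz X \otimes_{\Z\Gamma} C_*(\Hyp^3,\Z)$. Let
$i \colon C_*(\Hyp^3,\Z) \longrightarrow A_*$ be the inclusion of the
constant maps.

\begin{defi}[integral foliated simplicial volume]
  An \emph{$X$-parametrised fundamental cycle} is a cycle in
  $\linfz X \otimes_{\Z\Gamma} C_3(\Hyp^3,\Z)$ that is homologous to the
  image under~$i$ of an integral fundamental cycle of~$M$. If it is
  written as~$\sum_j f_j \otimes \sigma_j$ with singular
  simplices~$\sigma_j$ from distinct $\Gamma$-orbits, then its norm is
  $\sum_j \int_X |f_j|\,d\mu$. The infimum of these norms is denoted
  by~$\ifsv M^X$, and $\ifsv M := \inf_X \ifsv M^X$.
\end{defi}

By the triangle inequality, the chain represented by~$a \in A_3$ has
norm at most~$\int_X \|a(x)\|_1 \,d\mu(x)$.

\begin{prop}[lower bound]\label{prop:lower}
  We have $\vol(M)/v_3 \leq \sv M \leq \ifsv M$.
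\end{prop}
\begin{proof}
  No geodesic tetrahedron has volume greater than~$v_3$~\cite{Milnor}.
  Integrating the volume form over the straightening of a real
  fundamental cycle~$c$ therefore gives $\vol(M) \leq v_3 \cdot \|c\|_1$.
  Integrating coefficients over~$X$ turns parametrised fundamental
  cycles into real ones without increasing the norm.
\end{proof}

\subsection{Moving vertices}

For a set~$S$, let $O_*(S)$ be the oriented chain complex of the full
simplex on~$S$. It is generated over~$\Z$ by
symbols~$[p_0,\dots,p_n]$ that are alternating in~$p_0,\dots,p_n \in S$
and vanish if two entries agree. The non-zero symbols form a basis up to
sign, which defines an $\ell^1$-norm. Every map~$S \longrightarrow S'$
induces a norm non-increasing chain
map~$O_*(S) \longrightarrow O_*(S')$. Likewise, every map
$f \colon \Hyp^3 \longrightarrow S$, continuous or not, induces a norm
non-increasing chain map
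\[ f_\# \colon C_*(\Hyp^3,\Z) \longrightarrow O_*(S), \qquad
   \sigma \longmapsto \bigl[f(\sigma(e_0)),\dots,f(\sigma(e_n))\bigr].
\]

\begin{prop}[moving vertices]\label{prop:move}
  Let $(X,\mu)$ be an essentially free standard $\Gamma$-space. Let
  $(\varphi_x \colon \Hyp^3 \longrightarrow \Gamma o)_{x \in X}$ be maps
  with $\varphi_{\gamma x}(\gamma p) = \gamma \varphi_x(p)$ for
  all~$\gamma, x, p$, such that $x \mapsto \varphi_x(p)$ is measurable
  with finite image for each~$p$. If $a \in A_3$ represents an
  $X$-parametrised fundamental cycle, then
  \[ \ifsv M^X \leq \int_X \bigl\| (\varphi_x)_\# \,a(x) \bigr\|_1 \,d\mu(x). \]
\end{prop}
\begin{proof}
  Choose a Borel injection~$\theta \colon X \longrightarrow \R$. For
  almost every~$x$, the rule
  \[ \gamma o <_x \gamma' o \;:\Longleftrightarrow\;
     \theta(\gamma^{-1}x) < \theta(\gamma'^{-1}x) \]
  is a total order on~$\Gamma o$, and it depends measurably and
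  equivariantly on~$x$. Let
  $\str_x \colon O_*(\Gamma o) \longrightarrow C_*(\Hyp^3,\Z)$ be the
  isometric chain map that sends $[p_0,\dots,p_n]$
  with~$p_0 <_x \dots <_x p_n$ to the straight singular simplex with
  these ordered vertices. By the assumptions on~$\varphi$,
  \[ (\Phi b)(x) := \str_x \bigl( (\varphi_x)_\# \,b(x) \bigr) \]
  defines a $\Z\Gamma$-chain map~$\Phi \colon A_* \longrightarrow A_*$.

  The complex~$C_*(\Hyp^3,\Z)$ is free over~$\Z\Gamma$, and $A_*$ is a
  resolution of~$\linfz X$ because $\Hyp^3$ is contractible. Both $i$ and
  $\Phi \circ i$ lift the inclusion~$\Z \hookrightarrow \linfz X$, so
  they are $\Z\Gamma$-chain homotopic~\cite[Lemma~I.7.4]{Brown}. Hence,
  on coinvariants, $\Phi$ maps parametrised fundamental cycles to
  parametrised fundamental cycles. Applying this to~$a$ gives the claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
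\section{Random tessellations by regular ideal tetrahedra}\label{sec:tess}

\subsection{The parameter space}

Let $\tau_0$ be a regular ideal tetrahedron with centre~$c_0$. Its
dihedral angles are~$\pi/3$. By Poincar\'e's theorem on reflection
groups~\cite[Section~7.1]{Ratcliffe}, the group~$\Lambda < G$ generated
by the reflections in its faces is discrete, and the
tetrahedra~$(\lambda\tau_0)_{\lambda \in \Lambda}$ are distinct and
tessellate~$\Hyp^3$.

The group~$G$ is unimodular. We normalise its Haar measure~$m$ by
requiring $m\{g \mid gq \in E\} = \vol(E)$ for all~$q \in \Hyp^3$ and all
Borel sets~$E \subset \Hyp^3$. Up to a null set,
$\{g \mid g^{-1}c_0 \in \tau_0\}$ is a fundamental domain for right
multiplication by~$\Lambda$, and it has measure~$v_3$. Thus
$X := G/\Lambda$ carries a $G$-invariant probability measure~$\mu$, and
for Borel sets~$A \subset G$ we have
\begin{equation}\label{eq:unfold}
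  \int_X \#(x \cap A) \,d\mu(x) = \frac{m(A)}{v_3}.
\end{equation}
Each coset~$x \in X$ determines the
tessellation~$T_x := \{g\tau_0 \mid g \in x\}$. We write~$c_\tau$ for the
centre of~$\tau \in T_x$, and call the ideal vertices of~$T_x$
\emph{cusps}.

\begin{lem}[freeness and counting]\label{lem:count}
  The $\Gamma$-action on~$X$ is essentially free. For
  all~$\gamma \in \Gamma$, all~$q \in \Hyp^3$, and all $\Gamma$-invariant
  Borel sets~$W \subset \Hyp^3$,
  \begin{equation}\label{eq:count}
    \int_X \#\{g \in x \mid gc_0 \in \gamma D,\ gq \in W\} \,d\mu(x)
    = \frac{\vol(W \cap D)}{v_3}.
  \end{equation}
\end{lem}
\begin{proof}
  An element~$\gamma \neq 1$ of~$\Gamma$ fixes~$g\Lambda$ if and only if
  $g^{-1}\gamma g \in \Lambda$. Such~$g$ form countably many cosets of
  the centraliser of~$\gamma$. This centraliser preserves the axis
  of~$\gamma$ and so is a null set.

  The set~$\{g \mid gq \in W\}$ is invariant under left multiplication
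  by~$\Gamma$. Hence, its intersections with the two fundamental domains
  $\{g \mid gc_0 \in \gamma D\}$ and $\{g \mid gq \in D\}$ have the same
  measure, namely~$\vol(W \cap D)$. Now apply
  Equation~\eqref{eq:unfold}.
\end{proof}

\subsection{Labelling by cusps}

When working inside~$\tau \in T_x$, we use the Klein model
with~$c_\tau = 0$; then $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are
Euclidean. In this model, Euclidean distances do not exceed hyperbolic
ones, and $\tau$ is a regular Euclidean tetrahedron of inradius~$1/3$
whose vertices are unit vectors~$\xi_0,\dots,\xi_3$ with sum~$0$.

\begin{defi}[corners and labels]
  The \emph{corner} of~$\tau$ at~$\xi_j$ is the set of all~$p \in \tau$
  with $\langle p,\xi_j\rangle = \max_k \langle p,\xi_k\rangle$. A
  point~$p \in \Hyp^3$ is \emph{generic} for~$x$ if it lies in the
  interior of a corner of a tetrahedron of~$T_x$. The cusp of this
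  corner is the \emph{label}~$\ell_x(p)$.
\end{defi}

The non-generic points of a tessellation form a null set, so every given
point is generic for almost every~$x$.

\begin{lem}[geometry of a cusp]\label{lem:cusp}
  Let $\xi$ be a cusp of~$T_x$.
  \begin{enumerate}
  \item The centres of the tetrahedra with vertex~$\xi$ lie on a single
    horosphere about~$\xi$.
  \item Every tetrahedron of~$T_x$ at distance at most~$1/20$ from a
    corner at~$\xi$ has $\xi$ as a vertex.
  \end{enumerate}
\end{lem}
\begin{proof}
  We use the upper half-space~$\{(w,h) \mid w \in \C,\ h>0\}$ with
  $\xi = \infty$, scaled so that one tetrahedron with vertex~$\infty$
  lies over an equilateral triangle of side~$1$. Repeated reflection in
  vertical faces produces a tetrahedron of~$T_x$ over each triangle of
  an equilateral tiling of~$\C$. The lower faces lie on hemispheres of
  radius~$1/\sqrt3$. So these tetrahedra cover the
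  horoball~$H := \{h > 1/\sqrt3\}$, and no other tetrahedron meets~$H$.
  In particular, no other tetrahedron has the vertex~$\infty$. As
  reflections in vertical planes preserve~$h$, the first part follows.

  The corner at~$\infty$ of such a tetrahedron is bounded by the mirrors
  of the three symmetries that transpose~$\infty$ with another vertex.
  These mirrors are the unit hemispheres about the three finite vertices,
  and the corner lies above them. Every point of the triangle is
  within~$1/\sqrt3$ of one of its vertices, so $h \geq \sqrt{2/3}$ on the
  corner. The corner is thus at distance at least~$\log\sqrt2 > 1/20$
  from the complement of~$H$.
\end{proof}

\begin{setup}\label{set:triang}
  Fix a triangulation of~$M$, with ordered vertices, whose lift
  to~$\Hyp^3$ has simplices of diameter at most~$1/20$. Let $\Sigma$ be
  the set of lifted $3$-simplices, viewed as singular simplices, and let
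  $s_\sigma = \pm1$ be the orientation sign of~$\sigma \in \Sigma$.
  Summing $s_\sigma \cdot \sigma$ over representatives of the
  $\Gamma$-orbits gives an integral fundamental cycle~$z$ of~$M$.

  We discard the $\Gamma$-invariant null set of those~$x$ for which some
  vertex of the lifted triangulation is not generic. For~$\tau \in T_x$,
  let $\Sigma_\tau$ be the set of all~$\sigma \in \Sigma$ that meet the
  ball~$B_\tau := \{|p| \leq 1/5\}$, and put
  \[ y_\tau := \sum_{\sigma \in \Sigma_\tau} s_\sigma \cdot \sigma. \]
  The simplices of~$\Sigma_\tau$ lie in~$\{|p| \leq 1/4\}$. Hence, they
  lie in the interior of~$\tau$, within hyperbolic distance~$1$
  of~$c_\tau$. In particular, the sets~$\Sigma_\tau$ are pairwise
  disjoint.
\end{setup}

The next statement is a form of Sperner's lemma~\cite{Sperner}, and we
prove it by the usual degree argument.

\begin{prop}[one simplex per tetrahedron]\label{prop:sperner}
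  In the situation of Setup~\ref{set:triang}, the following hold:
  \begin{enumerate}
  \item If $\sigma \in \Sigma$ belongs to no~$\Sigma_\tau$, then
    $(\ell_x)_\#\,\sigma = 0$.
  \item If $\tau \in T_x$ has the vertices~$\xi_0,\dots,\xi_3$, then
    $(\ell_x)_\#\, y_\tau = \pm[\xi_0,\dots,\xi_3]$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Suppose that $\sigma \in \Sigma$ is contained in~$\tau$, that $v$ is a
  vertex of~$\sigma$, and that $p \in \sigma$. Since $\tau$ has
  inradius~$1/3$, we have $\langle v,\ell_x(v)\rangle \geq |v|/3$. With
  $|p-v| \leq 1/20$, this gives
  \begin{equation}\label{eq:half}
    \langle p,\ell_x(v)\rangle
    \geq \frac13\Bigl(|p| - \frac1{20}\Bigr) - \frac1{20}
    = \frac13\Bigl(|p| - \frac15\Bigr) > 0
    \qquad\text{if $p \notin B_\tau$.}
  \end{equation}

  For the first part, assume that $\sigma \in \Sigma$ has four distinct
  labels. By Lemma~\ref{lem:cusp}~(2), they are the vertices of every
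  tetrahedron that meets~$\sigma$. So there is only one such
  tetrahedron~$\tau$, and $\sigma \subset \tau$. The four labels add up
  to~$0$, and so Equation~\eqref{eq:half} forces~$\sigma \subset B_\tau$.
  Thus~$\sigma \in \Sigma_\tau$.

  For the second part, note that $y_\tau$ represents a generator of
  $H_3(\R^3,\R^3\setminus\{0\})$, because it contains all simplices of
  the triangulation that meet~$B_\tau$. Moreover, each triangle
  of~$\partial y_\tau$ is also a face of a simplex outside~$\Sigma_\tau$,
  and so misses~$B_\tau$. For a simplex or face~$\sigma$ of~$y_\tau$, let
  $\sigma'$ be the affine simplex in~$\R^3$ whose vertices are the labels
  of the vertices of~$\sigma$. The straight-line homotopies from $\sigma$
  to~$\sigma'$ are compatible with taking faces. On a triangle~$\sigma$
  of~$\partial y_\tau$ the homotopy avoids~$0$: by
  Equation~\eqref{eq:half}, both $\sigma(u)$ and~$\sigma'(u)$ have
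  positive inner product with~$\sigma(u)$ for all~$u \in \Delta^2$.
  Therefore, $\sum_{\sigma \in \Sigma_\tau} s_\sigma \cdot \sigma'$
  represents the same generator as~$y_\tau$.

  If $\sigma \in \Sigma_\tau$ has a repeated label, then $\sigma'$
  misses~$0$ and represents the zero class. Otherwise, $\sigma'$
  represents the class of the affine simplex~$(\xi_0,\dots,\xi_3)$ times
  the sign of the permutation given by the labels. So the coefficient
  of~$[\xi_0,\dots,\xi_3]$ in~$(\ell_x)_\#\,y_\tau$ is~$\pm1$, and no
  other symbol occurs.
\end{proof}

\subsection{Rounding the cusps}

Let $t > 0$. For a vertex~$\xi$ of~$\tau \in T_x$, let $q_t(\tau,\xi)$ be
the point at distance~$t$ from~$c_\tau$ on the geodesic ray to~$\xi$. We
define $\varphi^t_x \colon \Hyp^3 \longrightarrow \Gamma o$ by
\[ \varphi^t_x(p) :=
   \begin{cases}
     \varrho\bigl(q_t(\tau,\ell_x(p))\bigr)
       & \text{if $p$ is generic, $p \in \tau \in T_x$, and $d(p,c_\tau) \leq t$,}\\
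     \varrho(p) & \text{otherwise.}
   \end{cases}
\]
This family is measurable and equivariant, and
$d(p,\varphi^t_x(p)) \leq 2t + \diam D$. Hence, it satisfies the
hypotheses of Proposition~\ref{prop:move}.

\begin{prop}[equal labels merge]\label{prop:merge}
  Let $V \subset \Hyp^3$ be finite. Let $Y_t$ be the set of
  all~$x \in X$ such that all points of~$V$ are generic and any two of
  them with the same label have the same image under~$\varphi^t_x$. Then
  $\lim_{t\to\infty} \mu(Y_t) = 1$.
\end{prop}
\begin{proof}
  Let $W_\varepsilon$ be the closed $\varepsilon$-neighbourhood of the
  closed null set~$\Gamma \cdot \partial D$. Then
  $\vol(W_\varepsilon \cap D) \to 0$ as~$\varepsilon \to 0$. If two
  points at distance at most~$\varepsilon$ have different images
  under~$\varrho$, then both lie in~$W_\varepsilon$.

  For~$R>0$, let $X_R$ be the set of all~$x$ such that every point of~$V$
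  is generic and lies in a tetrahedron with centre in the ball~$B(o,R)$.
  As $\mu(X_R) \to 1$ for~$R \to \infty$, it suffices to show
  $\mu(X_R \setminus Y_t) \to 0$ for fixed~$R$.

  Let $t \geq R + \max_{p \in V} d(o,p)$ and $x \in X_R \setminus Y_t$.
  Then there are~$\tau,\tau' \in T_x$ with centres in~$B(o,R)$ and with a
  common vertex~$\xi$ such that
  \[ \varrho\bigl(q_t(\tau,\xi)\bigr) \neq \varrho\bigl(q_t(\tau',\xi)\bigr). \]
  By Lemma~\ref{lem:cusp}~(1), the two centres lie on one horosphere
  about~$\xi$, and their distance along it is at most~$2\sinh R$. Flowing
  towards~$\xi$ for time~$t$ scales this distance by~$e^{-t}$. Hence,
  $q_t(\tau,\xi) \in W_{\varepsilon(t)}$ with
  $\varepsilon(t) := 2e^{-t}\sinh R$.

  Write $\tau = g\tau_0$ with~$g \in x$. Then $gc_0 \in B(o,R)$ and
  $gq \in W_{\varepsilon(t)}$ for one of the four
  points~$q = q_t(\tau_0,\cdot\,)$. Cover $B(o,R)$ by $k$~translates
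  of~$D$, where $k$ does not depend on~$t$. Equation~\eqref{eq:count}
  then yields
  \[ \mu(X_R \setminus Y_t)
     \leq 4k \cdot \frac{\vol(W_{\varepsilon(t)} \cap D)}{v_3}
     \longrightarrow 0 \qquad (t \to \infty). \qedhere \]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Integral foliated simplicial volume\\ of hyperbolic $3$-manifolds}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
  We first choose lifts of the simplices of~$z$, depending on~$x$, in
  such a way that no cluster~$\Sigma_\tau$ is split. For
  $\sigma \in \Sigma$, let $\alpha_x(\sigma) := c_\tau$ if
  $\sigma \in \Sigma_\tau$ for some~$\tau \in T_x$, and
  $\alpha_x(\sigma) := \sigma(e_0)$ otherwise. Then
  $\alpha_{\gamma x}(\gamma\sigma) = \gamma\alpha_x(\sigma)$. We put
  \[ a(x) := \sum_{\sigma \in \Sigma,\ \alpha_x(\sigma) \in D}
             s_\sigma \cdot \sigma. \]
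  Only simplices from the finite set
  $\Sigma_0 := \{\sigma \in \Sigma \mid d(\sigma(e_0),D) \leq 1\}$ occur,
  so~$a \in A_3$. In the coinvariants, we have for
  each~$\sigma \in \Sigma$
  \[ \sum_{\gamma \in \Gamma}
       \chi_{\{x \,\mid\, \alpha_x(\gamma\sigma) \in D\}} \otimes \gamma\sigma
     = \sum_{\gamma \in \Gamma}
       \chi_{\{x \,\mid\, \gamma\alpha_x(\sigma) \in D\}} \otimes \sigma
     = 1 \otimes \sigma. \]
  Hence, $a$ represents the parametrised fundamental cycle~$i(z)$.

  By construction, $a(x)$ is the sum of the chains~$y_\tau$
  with~$c_\tau \in D$ and of signed simplices that belong to
  no~$\Sigma_\tau$. So Proposition~\ref{prop:sperner} gives
  \[ \bigl\|(\ell_x)_\#\,a(x)\bigr\|_1
     = n(x) := \#\{\tau \in T_x \mid c_\tau \in D\}. \]
  Equation~\eqref{eq:count} with~$W = \Hyp^3$ shows that
  $\int_X n \,d\mu = \vol(M)/v_3$.

  We now apply Proposition~\ref{prop:merge} to the set~$V$ of vertices
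  of~$\Sigma_0$. If $x \in Y_t$, then $\varphi^t_x|_V$ factors
  through~$\ell_x|_V$, and so $\|(\varphi^t_x)_\#\,a(x)\|_1 \leq n(x)$.
  For all other~$x$, this norm is at most~$\#\Sigma_0$. By
  Lemma~\ref{lem:count}, Proposition~\ref{prop:move} applies to~$X$, and
  we obtain
  \[ \ifsv M^X
     \leq \frac{\vol(M)}{v_3} + \#\Sigma_0 \cdot \mu(X \setminus Y_t). \]
  The set~$\Sigma_0$ does not depend on~$t$, so the last term tends
  to~$0$ as~$t \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Proposition~\ref{prop:lower} and Theorem~\ref{thm:param} combine to
  \[ \frac{\vol(M)}{v_3} \leq \sv M \leq \ifsv M
     \leq \ifsv M^{G/\Lambda} \leq \frac{\vol(M)}{v_3}. \qedhere \]
\end{proof}

In dimension at least~$4$, regular ideal simplices do not tessellate
hyperbolic space, and the analogue of Theorem~\ref{thm:main} is
false~\cite{FLPS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
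\section{Uniform lattices as parameter spaces}\label{sec:uniform}

L\"oh and Pagliantini also name a parameter space that attains the
infimum~\cite[Theorem~7.1]{LP}. Although this is not needed above, we
show that their space can be recovered from ours by a limiting argument,
similar to the monotonicity under weak containment in~\cite{FLPS}.

Let $G^+ := \Isom^+(\Hyp^3)$, and let $\mathcal F$ be the compact
metrisable space of closed subsets of~$G^+$ with the Chabauty topology.
To produce uniform lattices, we use Thurston's Dehn filling theorem in
the following form~\cite[Chapter~5]{Thurston}\cite[Chapter~E]{BP}:
\emph{Every torsion-free non-uniform lattice~$\Delta_\infty < G^+$ is the
limit in~$\mathcal F$ of torsion-free uniform lattices~$\Delta_n$ with
$\covol(\Delta_n) \to \covol(\Delta_\infty)$.}

\begin{cor}[products over uniform lattices]
  Let $S$ be a countable set of uniform lattices in~$G^+$ that represents
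  every oriented closed connected hyperbolic $3$-manifold up to isometry,
  and let $Z := \prod_{\Delta \in S} G^+/\Delta$. Then
  $\ifsv M^Z = \vol(M)/v_3$.
\end{cor}
\begin{proof}
  Pulling back coefficients along an equivariant measure preserving
  map~$Y \longrightarrow Y'$ shows that $\ifsv M^Y \leq \ifsv M^{Y'}$. By
  Selberg's lemma, $\Lambda \cap G^+$ has a torsion-free
  subgroup~$\Delta_\infty$ of finite index; choose $\Delta_n$ as above.
  After passing to a subsequence and, if necessary, conjugating all these
  groups by a reflection in~$\Lambda$, each~$\Delta_n$ is
  $G^+$-conjugate to a member of~$S$. Then $Z$ maps to
  each~$G^+/\Delta_n$, and $G^+/\Delta_\infty$ maps to~$G/\Lambda$. In
  view of Theorem~\ref{thm:param} and Proposition~\ref{prop:lower}, it
  remains to show that
  \begin{equation}\label{eq:usc}
    \limsup_{n\to\infty} \ifsv M^{G^+/\Delta_n}
    \leq \ifsv M^{G^+/\Delta_\infty}.
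  \end{equation}

  Viewing cosets as closed sets, we identify~$G^+/\Delta_n$
  with~$(\mathcal F,\mu_n)$ for an invariant probability measure~$\mu_n$,
  where~$n \leq \infty$. We claim that $\mu_n \to \mu_\infty$ weakly. Let
  $C \subset G^+$ be compact with $C^{-1}C \cap \Delta_\infty = \{1\}$.
  Then $C^{-1}C \cap \Delta_n = \{1\}$ for large~$n$. Otherwise,
  non-trivial elements of the~$\Delta_n$ would accumulate at~$1$, and
  their powers would yield non-trivial elements of~$\Delta_\infty$
  arbitrarily close to~$1$. So $C$ injects into~$G^+/\Delta_n$, and for
  continuous~$f \geq 0$ on~$\mathcal F$ dominated convergence gives
  \[ \liminf_{n\to\infty} \int f \,d\mu_n
     \geq \frac{1}{\covol(\Delta_\infty)} \int_C f(g\Delta_\infty) \,dg. \]
  Exhausting a fundamental domain of~$\Delta_\infty$ by such sets~$C$, we
  get $\liminf \int f\,d\mu_n \geq \int f\,d\mu_\infty$. The same
  inequality for~$\max f - f$ proves the claim.

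  Every $(\mathcal F,\mu_\infty)$-parametrised fundamental cycle has the
  form $i(z) + \partial \sum_j f_j \otimes \beta_j$. Borel sets with
  $\mu_\infty$-null boundary are dense in the measure algebra. So, at the
  cost of an arbitrarily small change of the norm, we may take the~$f_j$
  to be bounded integer-valued Borel functions that are continuous
  $\mu_\infty$-almost everywhere. The same expression defines an
  $(\mathcal F,\mu_n)$-parametrised fundamental cycle for each~$n$. Its
  norm is the $\mu_n$-integral of a fixed bounded function that is
  continuous $\mu_\infty$-almost everywhere. By weak convergence, these
  norms converge to the norm with respect to~$\mu_\infty$, which proves
  Equation~\eqref{eq:usc}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BFS} U.~Bader, A.~Furman, R.~Sauer.
  Efficient subdivision in hyperbolic groups and applications,
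  \emph{Groups Geom. Dyn.}~7, 263--292, 2013.

\bibitem{BP} R.~Benedetti, C.~Petronio.
  \emph{Lectures on Hyperbolic Geometry}, Universitext, Springer, 1992.

\bibitem{Brown} K.~S.~Brown.
  \emph{Cohomology of Groups}, Graduate Texts in Mathematics~87,
  Springer, 1982.

\bibitem{FLMQ} D.~Fauser, C.~L\"oh, M.~Moraschini, J.~P.~Quintanilha.
  Stable integral simplicial volume of $3$-manifolds,
  \emph{J.~Topol.}~14, 608--640, 2021.

\bibitem{FFM} S.~Francaviglia, R.~Frigerio, B.~Martelli.
  Stable complexity and simplicial volume of manifolds,
  \emph{J.~Topol.}~5, 977--1010, 2012.

\bibitem{FGM} R.~Frigerio, E.~Grammatica, B.~Martelli.
  Efficient cycles of hyperbolic manifolds,
  \emph{Pacific J. Math.}~332(1), 2024. arXiv:2309.17198.

\bibitem{FLPS} R.~Frigerio, C.~L\"oh, C.~Pagliantini, R.~Sauer.
  Integral foliated simplicial volume of aspherical manifolds,
  \emph{Israel J. Math.}~216, 707--751, 2016.

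\bibitem{Gromov} M.~Gromov.
  Volume and bounded cohomology,
  \emph{Publ. Math. IH\'ES}~56, 5--99, 1982.

\bibitem{Gromov3} M.~Gromov.
  \emph{Metric Structures for Riemannian and Non-Riemannian Spaces},
  Progress in Mathematics~152, Birkh\"auser, 1999.

\bibitem{Jungreis} D.~Jungreis.
  Chains that realize the Gromov invariant of hyperbolic manifolds,
  \emph{Ergodic Theory Dynam. Systems}~17, 643--648, 1997.

\bibitem{Kuessner} T.~Kuessner.
  Efficient fundamental cycles of cusped hyperbolic manifolds,
  \emph{Pacific J. Math.}~211(2), 2003. arXiv:math/0007003.

\bibitem{LP} C.~L\"oh, C.~Pagliantini.
  Integral foliated simplicial volume of hyperbolic $3$-manifolds,
  \emph{Groups Geom. Dyn.}~10, 825--865, 2016. arXiv:1403.4518.

\bibitem{LS} C.~L\"oh, R.~Sauer.
  Degree theorems and Lipschitz simplicial volume for nonpositively
  curved manifolds of finite volume, \emph{J.~Topol.}~2, 193--225, 2009.

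\bibitem{Milnor} J.~Milnor.
  Hyperbolic geometry: the first 150 years,
  \emph{Bull. Amer. Math. Soc.}~6, 9--24, 1982.

\bibitem{Ratcliffe} J.~G.~Ratcliffe.
  \emph{Foundations of Hyperbolic Manifolds}, second edition, Graduate
  Texts in Mathematics~149, Springer, 2006.

\bibitem{Schmidt} M.~Schmidt.
  \emph{$L^2$-Betti numbers of $\mathcal R$-spaces and the integral
  foliated simplicial volume}, PhD thesis, Universit\"at M\"unster, 2005.

\bibitem{Sperner} E.~Sperner.
  Neuer Beweis f\"ur die Invarianz der Dimensionszahl und des Gebietes,
  \emph{Abh. Math. Sem. Univ. Hamburg}~6, 265--272, 1928.

\bibitem{Thurston} W.~P.~Thurston.
  \emph{The Geometry and Topology of Three-Manifolds}, lecture notes,
  Princeton, 1980.

\end{thebibliography}

\end{document}
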